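\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\Gr{\mathrm{Gr}}\def\Sym{\mathrm{Sym}}\def\Im{\operatorname{Im}}
\def\la{\langle}\def\ra{\rangle}\def\bs{\backslash}

\begin{document}

\title{The largest Satake boundary in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which limit Hodge structures can be kept apart by a Hausdorff compactification of a non-classical period space of weight two, if period maps in several variables are to extend to it. We construct such a compactification separating the minimal degenerations, and prove that this is optimal: all other graded limits must go to a single point.
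\end{abstract}
\maketitle

\section{Introduction}

When a period domain $D$ is Hermitian symmetric, an arithmetic quotient $\Gamma\bs D$ has a Satake--Baily--Borel compactification \cite{BB}. Every period map extends to it \cite{Bo}, and the limit point records the associated graded of the limiting mixed Hodge structure. In 1970 Griffiths \cite[(9.2)]{Gr} conjectured that non-classical quotients should have partial compactifications as well, with an extension property for period maps on complements of normal crossing divisors (see \cite[\S1.1]{BFMT}).

Weight two was the first case to be studied. Following \cite{Ca}, Cattani and Kaplan \cite{CK1} built a partial compactification and extended period maps of one variable to it. In general weight, Usui \cite{Us} adjoined the mildest nilpotent orbits. The spaces of Kato and Usui \cite{KU} receive all period maps of one variable, and those of several variables which are compatible with a chosen fan. The complete fans that they conjectured need not exist \cite{Wa}. More recent work fixes one period map and compactifies its image, either in the style of Baily--Borel \cite{GGLR,GGR,BFMT} or toroidally \cite{DT,LS}. These spaces depend on the map, and so leave open what is possible for $\Gamma\bs D$ itself.

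This paper answers that question in weight two. All period maps extend to the one-point compactification, so the issue is how many limits a Hausdorff extension can distinguish. We find the exact answer: the minimal degenerations can all be distinguished, and nothing else can. Higher weights are not treated here.

The cause of the collapse is that a graded limit has no preferred polarization, a difficulty already noted in \cite[\S1.1]{BFMT}. Two polarizing operators for the same mixed Hodge structure can span a nilpotent orbit in two variables, and then they have the same limit in any Hausdorff extension. If they are also conjugate under $\Gamma$, this identifies two points of a single boundary component. We show that the pairs so identified are dense enough to contract the component.

\subsection*{Summary:}

Let $D$ be a connected period domain for polarized Hodge structures of weight two on a rational quadratic space $V$, with Hodge numbers $(p,q,p)$, and let $\Gamma$ be any arithmetic group acting on $D$. For $p\le1$ the domain is Hermitian. For $q\le1$ all monodromy cones are at most one-dimensional, so that \cite{KU} applies. We therefore assume
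\[
p\ge2,\qquad q\ge2,\qquad V\text{ contains a rational isotropic plane.}
\]
By Meyer's theorem the last condition is automatic unless $p=q=2$. The one remaining case is settled in \S6.3.

The \emph{graded limit} of a period map at a point is the $\Gamma$-class of the pair $(W,\Gr^WF)$, where $(W,F)$ is the limiting mixed Hodge structure. Its \emph{type} is $(a,b)$, where $a=\dim\Gr^W_0$ and $2b=\dim\Gr^W_1$. The limits of type $(0,0)$ are the points of $\Gamma\bs D$. We call type $(0,1)$ \emph{minimal} and all remaining types \emph{deep}. In \S3 we prove

\begin{thmA}
There is a compact metrizable space $X_\Gamma$, containing $\Gamma\bs D$ as a dense open subset, such that every period map $(\Delta^*)^k\times\Delta^\ell\to\Gamma\bs D$ extends to a continuous map $\Delta^{k+\ell}\to X_\Gamma$. The value at a point depends only on the graded limit there. The graded limits of types $(0,0)$ and $(0,1)$ have pairwise distinct values, and the deep ones all have one further value $\infty$.
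\end{thmA}

Every graded limit is realized by a \emph{split degeneration}, that is, a rational $SL_2$-orbit (\S2). The converse to Theorem A is proved in \S\S4--5. It uses only two variables, and does not assume that limit points depend only on graded data.

\begin{thmB}
Let $\rho:\Gamma\bs D\to X$ be a continuous map to a Hausdorff space. Suppose that $\rho\circ\Phi$ extends continuously to $\Delta^2$ for every period map $\Phi$ on $\Delta^*\times\Delta$ or $(\Delta^*)^2$. Then all split degenerations of deep type have the same limit in $X$.
\end{thmB}

Let $\mathcal G\supset\Gamma\bs D$ be the set of all graded limits. Give it the finest topology for which the inclusion of $\Gamma\bs D$, and the extension of every period map by its graded limits, are continuous.

\begin{cor*}
The maximal Hausdorff quotient of $\mathcal G$ is obtained by identifying the deep limits with one another, and by no other identification.
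\end{cor*}

In particular, a Hausdorff partial compactification receiving all period maps cannot record the graded limit, even up to countably many choices. A boundary of Satake type, as in Griffiths' conjecture, can be had along the minimal strata and along no others. In \S6 we identify the minimal degenerations with those reaching a boundary orbit of real codimension one, and give examples.

\section{Preliminaries}

Write $\la\,,\ra$ for minus the polarization, a form of signature $(2p,q)$. Let $G=O(V)$ and $d=\dim V$, and fix a $\Gamma$-stable lattice $V_\ZZ$. A polarized Hodge structure is determined by the isotropic subspace $F^2$, since $F^1=(F^2)^\perp$. It splits $V_\RR=V^+\oplus V^-$ into a positive and a negative part, with $V^+_\CC=V^{2,0}\oplus V^{0,2}$. The Hodge metric is $\pm\la\,,\ra$ on $V^\pm$. The space of these Hodge structures has two components, distinguished by the orientation of $V^+$, and $D$ is one of them.

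A \emph{period map} is a map to $\Gamma\bs D$ induced by an equivariant, horizontal, holomorphic map from the universal cover to $D$. After a ramified base change its local monodromy is unipotent \cite{Sc}. The graded limit does not depend on this base change or on the coordinates.

Let $H=\QQe_H\oplus\QQ f_H$ be the standard symplectic plane. For $\tau$ in the upper half-plane $\mathfrak H$, let $H_\tau$ be the weight one Hodge structure with $F^1=\CC(f_H+\tau e_H)$. A \emph{split degeneration} is a map $\delta:\mathfrak H\to D$ of the form
\begin{equation}\label{split}
\delta(\tau)=(\Sym^2H_\tau\otimes P_0)\oplus(H_\tau\otimes P_1)\oplus P_2 .
\end{equation}
Here the decomposition of $V$ is rational and orthogonal, and $P_j$ is a fixed effective polarized Hodge structure of weight $j$. It is a nilpotent orbit $e^{\tau N}F$ with $N$ rational, of type $(\dim P_0,\frac12\dim P_1)$.

Every graded limit comes from a split degeneration. To see this, complete the sum of the monodromy logarithms to a rational $\mathfrak{sl}_2$-triple, use the triple to split $W$, and take for the $P_j$ the primitive parts of $\Gr^W$.

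We need the $SL_2$-orbit theorem in several variables \cite[Thm.~4.20]{CKS}, in its form for period maps and arbitrary sequences (see \cite[\S4]{CK2} and \cite[\S5.4]{KU}).

\begin{thm}\label{sl2}
Let $\Phi$ be a period map on $(\Delta^*)^k\times\Delta^\ell$ with unipotent monodromy, and let $s_m\to0$ be a sequence in its domain. After passing to a subsequence, there exist
\begin{itemize}
\item lifts $F_m\in D$ of $\Phi(s_m)$, and a point $F_\sharp\in D$;
\item a homomorphism $SL_2(\RR)^n\to G(\RR)$, nontrivial on each factor, with standard semisimple elements $Y_1,\dots,Y_n$;
\item numbers $t_j=t_{j,m}>0$ with $t_j/t_{j+1}\to\infty$, where $t_{n+1}=1$;
\end{itemize}
such that the following hold.

(i) $g_mF_m\to F_\sharp$, where $g_m=\exp(\frac12\sum_j\log(t_j)Y_j)$.

(ii) $(V_\RR,F_\sharp)$ is, equivariantly, an orthogonal sum of Hodge structures $\Sym^{k_1}H_{\sqrt{-1}}\otimes\cdots\otimes\Sym^{k_n}H_{\sqrt{-1}}\otimes M$. Each $M$ is a real effective polarized Hodge structure of weight $2-\sum k_j$.

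(iii) The increasing filtration $W^j$ graded by $Y_1+\cdots+Y_j$ is rational. When centered at $2$, the filtration $W^n$ is the limiting weight filtration at $0$, and $F_\sharp$ induces the graded limit on $\Gr^{W^n}$.
\end{thm}

\section{A compactification retaining the minimal strata}

\subsection{The space}

Let $L\subset V$ be a rational isotropic plane, with stabilizer $\Gamma_L$ in $\Gamma$. Let $R_L\subset G(\RR)$ be the group of elements which act on $L_\RR$ by a positive scalar and trivially on $(L^\perp/L)_\RR$. Then $R_L=\RR_{>0}\ltimes\mathcal N_L$, with $\mathcal N_L$ unipotent, and $R_L$ acts freely and properly on $D$. Put
\[
\pi_L:D\longrightarrow Z_L:=R_L\bs D .
\]
The group $\Gamma_L$ acts properly on $Z_L$ through a discrete quotient. Let $v_L(F)$ be the covolume of $L\cap V_\ZZ$ in the Hodge metric, and let $\mu_1(F)\le\cdots\le\mu_d(F)$ be the successive minima of $V_\ZZ$.

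\begin{lem}\label{minima}
If $\pi_L(F)$ stays in a compact set and $v=v_L(F)\to0$, then
\[
\mu_1,\mu_2\asymp v^{1/2},\qquad \mu_3,\dots,\mu_{d-2}\asymp1,\qquad\mu_{d-1},\mu_d\asymp v^{-1/2}.
\]
For small $v$, the vectors realizing $\mu_1$ and $\mu_2$ span $L$.
\end{lem}

\begin{proof}
Since $\Gamma\cap\mathcal N_L$ is cocompact in $\mathcal N_L$, we may assume $F=ugF'$, with $u\in\mathcal N_L$ and $F'\in D$ confined to compact sets. Here $g^{-1}$ acts on a fixed splitting of $L\subset L^\perp\subset V$ by scalars comparable to $v^{1/2},1,v^{-1/2}$, so $g^{-1}ug\to1$. An integral basis adapted to this filtration is then uniformly close to orthogonal, with norms of the stated sizes.
\end{proof}

For $F\in D$, let $J\in\mathrm{End}(V_\RR)$ act by $\sqrt{-1}$ on $V^{2,0}$ and by $0$ on $V^{1,1}$. For a real isotropic plane $E$ with Hodge-orthonormal basis $u_1,u_2$, set
\[
\kappa(F,E):=2\,|\la Ju_1,u_2\ra| .
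\]
This function is continuous and $G(\RR)$-invariant. Hence $\kappa(\cdot,L_\RR)$ descends to a $\Gamma_L$-invariant function $\kappa$ on $Z_L$.

\begin{lem}\label{kappa}
We have $\kappa(F,L_\RR)=1$ if and only if the projection $L^+$ of $L_\RR$ to $V^+$ is $J$-stable. A point of $Z_L$ with $\kappa=1$ is determined by the Hodge filtrations it induces on $L$ and $L^\perp/L$.
\end{lem}

\begin{proof}
Write $u=u^++u^-$. Since $L$ is isotropic, the vectors $u_1^+,u_2^+$ are orthogonal and have square norm $\frac12$. This gives the first statement.

Suppose $\kappa=1$. The plane $L'=\{u^+-u^-:u\in L_\RR\}$ is an isotropic complement to $L^\perp_\RR$. Moreover $L_\RR\oplus L'=L^+\oplus L^-$ is a Hodge substructure, whose orthogonal complement maps isomorphically onto $(L^\perp/L)_\RR$. As $\mathcal N_L$ is transitive on isotropic complements, we may take $L'$ to be fixed. It remains to recover the Hodge structure on $L_\RR\oplus L'$.

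The line $F^1\cap L_\CC$ determines the complex structure $j$ on $L_\RR$ defined by $(ju)^+=Ju^+$. The map $u\mapsto u^+-u^-$, from $L_\RR$ to $L'\cong L_\RR^\vee$, is the Hodge metric on $L_\RR$. It is therefore determined by $j$ up to a positive scalar, which we normalize using $R_L$. This map determines $L^+$, and $j$ determines $J|_{L^+}$.
\end{proof}

Set $Z_L^\circ:=\{\kappa>0\}\subset Z_L$ and
\[
X^\circ:=\Gamma\bs D\ \amalg\ \coprod_{L}\Gamma_L\bs Z_L^\circ,
\]
where $L$ runs over representatives of the $\Gamma$-classes of rational isotropic planes. Take as a basis of open sets the open subsets of $\Gamma\bs D$, together with the images of the sets
\[
O\ \amalg\ \{F\in D:\ \pi_L(F)\in O,\ v_L(F)<\epsilon\},
\]
for $O\subset Z_L^\circ$ open and relatively compact, and $\epsilon>0$. This is the reductive Borel--Serre construction \cite{Zu}, applied to part of the boundary.

By Lemma \ref{minima}, for small $\epsilon$ a point of such a set determines $L$, and these sets avoid any given compact subset of $\Gamma\bs D$. Since $\Gamma_L$ acts properly on $Z_L$, it follows that $X^\circ$ is Hausdorff. It is second countable, and it is locally compact because $(\Gamma\cap\mathcal N_L)\bs\mathcal N_L$ is compact. We define $X_\Gamma:=X^\circ\cup\{\infty\}$ to be its one-point compactification, which is metrizable.

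\subsection{Extension of period maps}

\begin{proof}[Proof of Theorem A]
Since $X_\Gamma$ is regular, it suffices to show that $\Phi$ has the asserted limit at each point of the polydisc. We may move this point to $0$ and assume unipotent monodromy. It is enough to prove convergence along the subsequences given by Theorem \ref{sl2}. For type $(0,0)$ we have $n=0$, and this is \ref{sl2}(i).

Suppose the graded limit is minimal, and put $L=W_1$. By \ref{sl2}(ii) and (iii), $n=1$ and $F_\sharp=(H_{\sqrt{-1}}\otimes M)\oplus M'$, with $\dim M=2$ and $L_\RR=e_H\otimes M$. Thus $g_m\in R_L$, so
\[
\pi_L(F_m)\to\pi_L(F_\sharp),\qquad v_L(F_m)\asymp t_1^{-1}\to0 .
\]
The plane $L^+$ is the positive part of the Hodge substructure $H_{\sqrt{-1}}\otimes M$, so $\kappa(F_\sharp,L_\RR)=1$. Hence $\Phi(s_m)$ converges to the image of $\pi_L(F_\sharp)$ in $X^\circ$. By Lemma \ref{kappa} and \ref{sl2}(iii), this point and the graded limit determine each other.

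Now suppose the graded limit is deep. We must show that no subsequence converges in $X^\circ$. The rational filtrations $W^j$ have a common splitting over $\RR$, and hence one over $\QQ$. Choose integral vectors $w_1,\dots,w_d$ forming a basis of $V$ adapted to the latter. Let $\chi_i=\chi_{i,m}$ be the eigenvalue of $g_m$ corresponding to the multi-degree of $w_i$.

Since all $t_j/t_{j+1}\to\infty$, the vectors $\chi_i^{-1}g_mw_i$ converge to a basis $\hat w_i$ of joint eigenvectors of the $Y_j$. By \ref{sl2}(i), the successive minima of $F_m$ are therefore comparable to the $\chi_i$, arranged in order. Some $\chi_i$ tends to $0$, which rules out convergence in $\Gamma\bs D$.

Assume that a subsequence converges to a point of some $\Gamma_L\bs Z_L^\circ$. By Lemma \ref{minima}, exactly two of the $\chi_i$ tend to $0$, say $\chi_1$ and $\chi_2$, and they are comparable. For large $m$ the plane $L_0=\QQ w_1+\QQ w_2$ is spanned by the first two minima. Hence $\kappa(F_m,L_{0,\RR})$ has a positive limit. But
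\[
\kappa(F_m,L_{0,\RR})=\kappa(g_mF_m,g_mL_{0,\RR})\longrightarrow\kappa(F_\sharp,\RR\hat w_1+\RR\hat w_2).
\]

Write $H_j$ for the standard representation of the $j$-th factor. By \ref{sl2}(ii), the nontrivial irreducible summands of $V_\RR$ are of three kinds. We list the eigenvalues of $g_m$ on each which tend to $0$:
\begin{itemize}
\item $H_i\otimes H_j$ with $i<j$ gives $(t_it_j)^{-1/2}$ and $(t_j/t_i)^{1/2}$;
\item $H_j$ gives $t_j^{-1/2}$, and occurs with even multiplicity;
\item $\Sym^2H_j$ gives $t_j^{-1}$.
\end{itemize}
The first kind cannot occur, because its two eigenvalues are not comparable. If the second occurs, it has multiplicity two and nothing else is nontrivial, so the graded limit is minimal. Hence there are exactly two nontrivial summands, both of the third kind. They may be chosen to be orthogonal Hodge substructures. Then $\RR\hat w_1+\RR\hat w_2$ is spanned by one vector from each, so its $\kappa$ is $0$. This is a contradiction.

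Finally, deep degenerations exist (\S5.1), so $\infty$ lies in the closure of $\Gamma\bs D$.
\end{proof}

\section{Two criteria for constancy}

In this section and the next, $X$ is a Hausdorff space. The functions to $X$ that we shall meet are known to be continuous only along horizontal discs, so density arguments require some care.

\subsection{Horizontal interpolation}

Let $\mathcal D$ be a Siegel upper half-space, or a connected period domain with Hodge numbers $(p',q',p')$, where $p',q'\ge1$. The following is a horizontal version of the classical construction of analytic functions taking prescribed kinds of values on a countable set.

\begin{lem}\label{interp}
Let $S\subset\mathcal D$ be dense and $x\in\mathcal D$. There is a horizontal holomorphic map $\beta:\Delta\to\mathcal D$ with $\beta(0)=x$ and $\beta(2^{-j})\in S$ for all $j\ge1$.
\end{lem}

\begin{proof}
We treat weight two. In the Siegel case the same induction applies, with $A$ symmetric and no variable $Z$.

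Write the complexified space as $\CC^{p'}\oplus\CC^{q'}\oplus\CC^{p'}$, with quadratic form $2u\cdot w-v\cdot v$ and with $F^2_x$ the first summand. The nearby isotropic subspaces are the graphs
\[
u\longmapsto\big(u,\ Au,\ (\tfrac12A^TA+Z)u\big),
\]
with $A$ arbitrary and $Z$ skew. Horizontality reads $dZ=\frac12(A^TdA-dA^TA)$.

Let $\mathcal B$ be the Banach space of $q'\times p'$ matrix functions $A(t)$ which are holomorphic on $\Delta$, of class $C^1$ on $\bar\Delta$, and zero at $0$. Each $A\in\mathcal B$ determines a horizontal disc $\beta_A=(A,Z)$ with $Z(0)=0$. Call $A$ \emph{full} if the rows of the matrices $A'(t)$, $t\in\Delta$, together span $\CC^{p'}$. This is an open condition, satisfied by some arbitrarily small $A$.

Put $\tau_j=2^{-j}$. We claim that $A\mapsto(\beta_A(\tau_j))_{j\le n}$ is a submersion at every full $A$. The values $A(\tau_j)$ can be varied freely. So consider polynomial variations $\eta$ vanishing at $0,\tau_1,\dots,\tau_n$. Integration by parts shows that the resulting variation of $Z(\tau_j)$ is
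\[
\int_0^{\tau_j}(\eta^TA'-A'^T\eta)\,dt .
\]
If these variations do not span, there are skew matrices $\omega_j$, not all zero, with
\[
\sum_j\int_0^{\tau_j}\operatorname{tr}(\eta^TA'\omega_j)\,dt=0\qquad\text{for all }\eta .
\]
By Weierstrass approximation, $A'(t)(\omega_1+\cdots+\omega_j)=0$ on the interval $(\tau_{j+1},\tau_j)$ for each $j\le n$, and hence on $\Delta$. Fullness forces every $\omega_j$ to vanish. This proves the claim.

Choose a closed ball in $\mathcal B$, with center $A_0$ and radius $\epsilon$, consisting of full $A$ with $\beta_A(\Delta)\subset\mathcal D$. Submersions are open. So we can choose $A_n$ inductively, with $\|A_n-A_{n-1}\|<2^{-n}\epsilon$, such that $\beta_{A_n}$ agrees with $\beta_{A_{n-1}}$ at $\tau_1,\dots,\tau_{n-1}$ and $\beta_{A_n}(\tau_n)\in S$. The limit of the $A_n$ gives $\beta$.
\end{proof}

Now suppose $\mathcal D$ is attached to a rational form, with special orthogonal or symplectic group $M$.

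\begin{cor}\label{generate}
Let $\lambda:\mathcal D\to X$ be continuous along every horizontal disc, and let $x_0\in\mathcal D$. Let $M_i\subset M$ be connected $\QQ$-subgroups whose Lie algebras generate that of $M$. Suppose that $\lambda$ is constant on $gM_i(\RR)^\circ x_0$, for each $i$ and each rational $g\in M(\RR)^\circ$. Then $\lambda$ is constant.
\end{cor}

\begin{proof}
The rational points of the groups $M_i(\RR)^\circ$ generate a dense subgroup $\Lambda$ of $M(\RR)^\circ$. By induction on word length, $\lambda$ is constant on $\Lambda x_0$. Apply Lemma \ref{interp} with $S=\Lambda x_0$.
\end{proof}

\subsection{Changing the polarizing class}

Let $K$ be a rational quadratic space of signature $(2p'+1,q')$, where $p',q'\ge1$. Consider pairs $(r,x)$, in which $r\in K_\RR$ is a positive vector and $x$ is a polarized Hodge structure on $r^\perp$ with Hodge numbers $(p',q',p')$. We extend $x$ to $K$ by giving $r$ type $(1,1)$.

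These pairs form two connected components, distinguished by the orientation of the maximal positive subspace that they define. Fix one of them, $\Omega$. For each $r$, the set $\mathcal D_r=\{x:(r,x)\in\Omega\}$ is a connected period domain.

\begin{prop}\label{const}
Let $\lambda(r,x)\in X$ be defined for all $(r,x)\in\Omega$ with $r$ rational. Suppose that:

(a) $\lambda$ is invariant under an arithmetic subgroup $\Gamma_K\subset SO(K_\RR)^\circ$;

(b) $\lambda(r,\cdot)$ is continuous along horizontal discs in $\mathcal D_r$;

(c) $\lambda(r,x)=\lambda(r',x)$ whenever $r'$ is another positive rational vector of type $(1,1)$ for $x$, with $\la r,r'\ra>0$.

\noindent Then $\lambda$ is constant.
\end{prop}

\begin{proof}
\emph{Step 1: special discs.} Fix a rational $r$ and a rational subspace $E\subset r^\perp$ of signature $(2,1)$. Put $K_0=\QQ r\oplus E$, which has signature $(3,1)$, and fix a polarized Hodge structure on $K_0^\perp$. The points of $\mathcal D_r$ which extend it form a horizontal disc $\mathcal Y$. We identify its points with oriented positive planes in $E_\RR$, and show that $\lambda(r,\cdot)$ is constant on $\mathcal Y$.

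Orient $K_{0,\RR}$. If $u,v$ span a plane of signature $(1,1)$, let $\Pi(u,v)$ be its orthogonal complement, with the orientation induced by the ordered pair $(u,v)$. Then
\[
\mathcal Y=\{\Pi(r,y):y\in E_\RR\cap C\}
\]
for one of the two components $C$ of the negative cone of $K_{0,\RR}$. Given $y_\pm\in E_\RR\cap C$, choose $c_\pm>0$ so that $\xi_\pm=y_\pm\pm c_\pm r$ is isotropic. Then
\[
\la r,\xi_+\ra>0>\la r,\xi_-\ra,\qquad\la\xi_+,\xi_-\ra<0 .
\]

The group $\Gamma_K\cap SO(K_{0,\RR})^\circ$ is a lattice acting on hyperbolic $3$-space. The pairs of fixed points of its loxodromic elements are therefore dense in $S^2\times S^2$. Indeed, single fixed points are dense, and if loxodromic elements $\alpha_1,\alpha_2$ have disjoint fixed points, then those of $\alpha_1^n\alpha_2^n$ tend to the attracting point of $\alpha_1$ and the repelling point of $\alpha_2$. By (b), we may thus assume that $\gamma\xi_\pm=\nu^{\pm1}\xi_\pm$, for some $\gamma$ in this lattice and some $\nu>1$. As $n\to\infty$,
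\[
\nu^{-n}\gamma^nr\to\frac{\la r,\xi_-\ra}{\la\xi_+,\xi_-\ra}\,\xi_+,\qquad
\nu^{-n}\gamma^{-n}r\to\frac{\la r,\xi_+\ra}{\la\xi_+,\xi_-\ra}\,\xi_- .
\]
The first coefficient is positive and the second is negative.

In particular $\la r,\gamma^nr\ra\to+\infty$. So for large $n$ the plane $\Pi_n=\Pi(r,\gamma^nr)$ is defined, and both $r$ and $\gamma^nr$ have type $(1,1)$ for it. Moreover
\begin{gather*}
\Pi_n\to\Pi(r,\xi_+)=\Pi(r,y_+),\\
\gamma^{-n}\Pi_n=\Pi(\gamma^{-n}r,r)\to\Pi(-\xi_-,r)=\Pi(r,y_-).
\end{gather*}
Both sequences eventually lie in $\mathcal Y$. By (c) and (a),
\[
\lambda(r,\Pi_n)=\lambda(\gamma^nr,\Pi_n)=\lambda(r,\gamma^{-n}\Pi_n).
\]
Passing to the limit by (b), we get $\lambda(r,\Pi(r,y_+))=\lambda(r,\Pi(r,y_-))$.

\emph{Step 2: fixed $r$.} Write $r^\perp$ as an orthogonal sum of rational positive planes $E_i$ and rational negative lines $\QQ y_j$. Suitable orientations of the $E_i$ define a point $x_0\in\mathcal D_r$. Put $M_{ij}=SO(E_i\oplus\QQ y_j)$. The Lie algebras of these groups contain the noncompact part of a Cartan decomposition of $\mathfrak{so}(r^\perp)$, so they generate $\mathfrak{so}(r^\perp)$. For rational $g$, each $gM_{ij}(\RR)^\circ x_0$ is a disc as in Step 1. By Corollary \ref{generate}, $\lambda(r,\cdot)$ has a constant value $\lambda(r)$.

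\emph{Step 3: varying $r$.} Suppose that $r,r'$ are positive and rational, span a plane of signature $(1,1)$, and satisfy $\la r,r'\ra>0$. The complement of this plane has signature $(2p',q'-1)$, so some $x\in\mathcal D_r$ makes both vectors of type $(1,1)$. Hence $\lambda(r)=\lambda(r')$ by (c).

Given any real positive $r_0$, a single rational $r'$ serves in this way for all rational $r$ near $r_0$. So $\lambda(r)$ is constant on the rational points of a neighborhood of $r_0$. The positive cone of $K_\RR$ is connected, and the proposition follows.
\end{proof}

\section{Collapse of the deep strata}

Let $\rho:\Gamma\bs D\to X$ be as in Theorem B, and regard it as a function on $D$. A nilpotent orbit $\delta(\tau)=e^{\tau N}F$ with $N$ rational is periodic modulo $\Gamma$. Therefore
\[
\lambda(\delta):=\lim_{\Im\tau\to\infty}\rho(\delta(\tau))
\]
exists, and $\lambda(\gamma\delta)=\lambda(\delta)$ for $\gamma\in\Gamma$.

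\begin{lem}\label{corner}
(i) If $\delta_t(\tau)=e^{\tau N}F_t$ is a horizontal holomorphic map $\mathfrak H\times\Delta\to D$, then $\lambda(\delta_t)$ is continuous in $t$.

(ii) Let $\Theta(z_1,z_2)=e^{z_1N_1+z_2N_2}F$ be a horizontal map $\mathfrak H^2\to D$, with $N_1,N_2$ commuting rational nilpotents. There is a point $\xi\in X$ such that
\[
\xi=\lambda\big(\tau\mapsto\Theta(c_1\tau+d_1,c_2\tau+d_2)\big)
\]
for all $c_j\in\QQ_{>0}$ and $d_j\in\RR$. Moreover $\lambda(\Theta(\cdot,z))\to\xi$ and $\lambda(\Theta(z,\cdot))\to\xi$ as $\Im z\to\infty$.
\end{lem}

\begin{proof}
After rescaling the variables, these maps induce period maps on $\Delta^*\times\Delta$ and $(\Delta^*)^2$. Both statements express the continuity of the extension, with $\xi$ its value at the origin.
\end{proof}

\subsection{Degenerations with $a>0$}

Let $e,f\in V$ be isotropic with $\la e,f\ra=1$. Put $K=\{e,f\}^\perp$, which has signature $(2p'+1,q')$ with $p'=p-1$ and $q'=q-1$. The operators
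\[
N_u(v)=\la v,e\ra u-\la v,u\ra e\qquad(u\in K_\CC)
\]
commute with one another. For a pair $(r,x)$ as in \S4.2, define $F_x$ by $F_x^2=\CC f\oplus K_x^{2,0}$. If $z\in K_x^{1,1}$, then
\[
e^{N_z}F^2_x=\CC\big(f+z-\tfrac12\la z,z\ra e\big)\oplus K_x^{2,0}.
\]
This is a polarized Hodge structure when $\Im z$ is a positive vector, and it is horizontal in $z$. Let $\Omega$ be the component of pairs for which $\delta_{r,x}(\tau):=e^{\tau N_r}F_x$ lies in $D$. As $e,f,r$ run over rational data, the $\delta_{r,x}$ are the split degenerations of type $(1,0)$.

\begin{prop}\label{cusp}
All split degenerations with $a>0$ have the same limit in $X$.
\end{prop}

\begin{proof}
We apply Proposition \ref{const} to $\lambda(r,x)=\lambda(\delta_{r,x})$. Condition (a) holds for $\Gamma\cap SO(K_\RR)^\circ$, and (b) is Lemma \ref{corner}(i). For (c), note that $r$ and $r'$ lie in the same component of the positive cone of the Lorentzian space $K^{1,1}_{x,\RR}$. Choose rational $r_1,r_2$ in that component with $r,r'$ in the open segment between them, and apply Lemma \ref{corner}(ii) to
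\begin{equation}\label{theta}
\Theta(z_1,z_2)=e^{z_1N_{r_1}+z_2N_{r_2}}F_x .
\end{equation}
So $\lambda(\delta_{r,x})$ has a value $c(e,f)$ independent of $(r,x)$.

\emph{Independence of $f$.} Any other choice of $f$ is $f'=e^{N_u}f$, with $u\in K$. Choose a rational plane of signature $(1,1)$ in $K$ containing $u$. Choose a basis $r_1,r_2$ of it consisting of positive vectors with $\la r_1,r_2\ra>0$, and a point $x\in\mathcal D_{r_1}$ for which both have type $(1,1)$. Write $r=r_1+r_2$ and $u=d_1r_1+d_2r_2$. With $\Theta$ as in \eqref{theta},
\[
\delta_{r,x}(\tau)=\Theta(\tau,\tau),\qquad e^{N_u}\delta_{r,x}(\tau)=\Theta(\tau+d_1,\tau+d_2).
\]
The second degeneration is attached to $(e,f')$. By Lemma \ref{corner}(ii), $c(e,f)=c(e,f')$. We write $c(e)$ for this point; it is unchanged by rescaling $e$.

\emph{Independence of $e$.} Let $e_1,e_2$ span an isotropic plane. Complete them to orthogonal hyperbolic pairs $(e_j,f_j)$, and choose orthogonal positive rational vectors $r_1,r_2$ in the complement. The orthogonal complement of these six vectors has signature $(2p-4,q-2)$, and we give it a polarized Hodge structure.

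Using the parameter $z_j$ on the span of $e_j,f_j,r_j$, we obtain a nilpotent orbit $\Theta(z_1,z_2)$. It lies in $D$, after changing the sign of $r_1$ if necessary. We have $\lambda(\Theta(\cdot,z))=c(e_1)$ and $\lambda(\Theta(z,\cdot))=c(e_2)$ for all $z$. So $c(e_1)=c(e_2)$ by Lemma \ref{corner}(ii).

If instead $\la e_1,e_2\ra\ne0$, our assumption on $V$ gives a nonzero isotropic vector orthogonal to both, and again $c(e_1)=c(e_2)$. Thus all split degenerations of type $(1,0)$ have the same limit, which we denote by $\infty_X$.

\emph{General type.} In \eqref{split}, write $P_0=P_0'\oplus P_0''$ orthogonally, with $\dim P_0'=1$. Use the parameter $z_1$ on $\Sym^2H\otimes P_0'$ and the parameter $z_2$ on the remaining summands. The resulting $\Theta$ satisfies $\Theta(\tau,\tau)=\delta(\tau)$, and each $\Theta(\cdot,z)$ is split of type $(1,0)$. Lemma \ref{corner}(ii) gives $\lambda(\delta)=\infty_X$.
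\end{proof}

\subsection{Degenerations with $a=0$}

\begin{prop}\label{abelian}
Every split degeneration of type $(0,b)$ with $b\ge2$ has limit $\infty_X$.
\end{prop}

\begin{proof}
Here $\delta(\tau)=(H_\tau\otimes P_1)\oplus P_2$. Let the Hodge structure on $P_1$ vary over its Siegel space $\mathfrak H_b$, keeping $P_2$ fixed. We first show that $\lambda$ is constant on $\mathfrak H_b$.

Write $P_1=U\oplus U'$ as an orthogonal sum of rational symplectic spaces, with $\dim U=4$. Fix a polarized Hodge structure on $U'$, and let $\theta_0$ be the symplectic form of $U$. Give $K=\bigwedge^2U^\vee$ the wedge product form, normalized so that $\theta_0$ is positive. It has signature $(3,3)$.

Consider pairs $(\theta,x)$, where $x$ is a weight one Hodge structure on $U_\RR$ polarized by $\theta$, and $\theta$ induces the same orientation as $\theta_0$. Under the isogeny $SL(U)\to SO(K)$, these pairs form a component $\Omega$ as in \S4.2, with $(p',q')=(1,3)$ and $\mathcal D_{\theta_0}=\mathfrak H_2$.

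Identify $H\otimes U$ with $U\oplus U^\vee$ by $f_H\otimes u\mapsto u$ and $e_H\otimes u\mapsto\theta_0(u,\cdot)$. The quadratic form becomes a multiple of the duality pairing, and so is preserved by $SL(U)$. Let $N_\theta$ send $u\in U$ to $\theta(u,\cdot)$ and kill $U^\vee$. Define $F_x$ by $F_x^2=U_x^{1,0}$, and put
\[
\delta_{\theta,x}(\tau)=e^{\tau N_\theta}F_x\ \oplus\ (H_\tau\otimes U')\ \oplus\ P_2 .
\]
The first summand is the Hodge structure $H_\tau\otimes(U,x)$, polarized by means of $\theta$ and embedded by $e_H\otimes u\mapsto\theta(u,\cdot)$. Since $\Omega$ is connected, every $\delta_{\theta,x}$ lies in $D$.

The function $\lambda(\delta_{\theta,x})$ satisfies (a) of Proposition \ref{const}, for the image of $\Gamma\cap SL(U)$. It satisfies (b) by Lemma \ref{corner}(i). For (c), two rational polarizations of $x$ lie in the open segment between two others, $\theta_1$ and $\theta_2$. Apply Lemma \ref{corner}(ii), with $c_1+c_2=1$, to
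\[
\Theta(z_1,z_2)=e^{z_1N_{\theta_1}+z_2N_{\theta_2}}F_x\ \oplus\ (H_{z_1+z_2}\otimes U')\ \oplus\ P_2 .
\]
By Proposition \ref{const}, $\lambda$ is constant on the copy of $\mathfrak H_2$ in $\mathfrak H_b$ determined by $U$ and the Hodge structure on $U'$.

Now write $P_1$ as an orthogonal sum of rational symplectic planes, and let $x_0\in\mathfrak H_b$ be a product point. The groups $Sp_4$ attached to pairs of these planes have Lie algebras generating $\mathfrak{sp}(P_1)$. Corollary \ref{generate} shows that $\lambda$ is constant on $\mathfrak H_b$.

To find this constant, write $P_1=H\oplus P_1'$, fix a polarized Hodge structure on $P_1'$, and take
\[
\Theta(z_1,z_2)=\big(H_{z_1}\otimes(H_{z_2}\oplus P_1')\big)\oplus P_2 .
\]
By Lemma \ref{corner}(ii), the constant equals $\lambda(\tau\mapsto\Theta(\tau,\tau))$. Since $H\otimes H=\Sym^2H\oplus\bigwedge^2H$, this last degeneration is split of type $(1,b-1)$. Its limit is $\infty_X$ by Proposition \ref{cusp}.
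\end{proof}

\subsection{Main results}

Propositions \ref{cusp} and \ref{abelian} cover all deep types, which proves Theorem B.

\begin{proof}[Proof of the Corollary]
A continuous map from $\mathcal G$ to a Hausdorff space restricts to a map $\rho$ as in Theorem B. Every deep graded limit comes from a split degeneration, so the map is constant on the deep limits. On the other hand, Theorem A gives a continuous map $\mathcal G\to X_\Gamma$ which makes no other identification.
\end{proof}

\section{Examples}

\subsection{Boundary orbits}

A nilpotent orbit also has a naive limit $\lim_{y\to\infty}e^{\sqrt{-1}yN}F$ in the compact dual of $D$. By Kerr and Pearlstein \cite[Prop.~4.1 and \S5.1]{KP}, the $G(\RR)^\circ$-orbit of this flag has real codimension $\sum_{i,j>0}\dim\mathfrak g^{i,j}$. Here $\mathfrak g^{i,j}$ is the Deligne bigrading of the limiting mixed Hodge structure on the Lie algebra of $G$.

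This Lie algebra is a Tate twist of $\bigwedge^2V$. In type $(a,b)$, the pieces $I^{2,2}$, $I^{2,1}$, $I^{1,2}$, $I^{1,1}$ of $V_\CC$ have dimensions $a$, $b$, $b$, $q-2b$. The codimension is therefore
\[
a(q-2b)+b^2+2ab+\binom a2=aq+b^2+\binom a2 .
\]
As $q\ge2$, this equals $1$ only for $(a,b)=(0,1)$. So the graded limits which survive are exactly those reaching a boundary orbit of codimension one.

The naive limit of $\delta_{r,x}$ in \S5.1 is $\CC e\oplus K_x^{2,0}$, which varies with $x$. Hence Theorem B also excludes a Hausdorff boundary made of the $\Gamma$-classes of naive limits.

\subsection{Surfaces of general type}

For a minimal surface of general type, the Noether formula and the Bogomolov--Miyaoka--Yau inequality give $h^{1,1}_{\rm prim}\ge p_g$. So $p,q\ge2$ for the primitive cohomology whenever $p_g\ge2$.

For quintic surfaces, $(p,q)=(4,44)$. The boundary types in the period domain are the fourteen pairs $(a,b)\neq(0,0)$ with $a+b\le4$. Type $(0,1)$ is retained in full, and the other thirteen types become one point.

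\subsection{The remaining case}

Suppose $p=q=2$ and $V$ has no rational isotropic plane. Then $(1,0)$ is the only boundary type. The first two parts of the proof of Proposition \ref{cusp} still apply. They show that the limit of a split degeneration depends only on the $\Gamma$-class of the isotropic line $W_0$.

Conversely, $G$ has rational rank one, so these classes correspond to the ends of $\Gamma\bs D$. Near a point with infinite local monodromy, Theorem \ref{sl2} shows that a period map tends to the end given by $W_0$. The maximal Hausdorff quotient of $\mathcal G$ thus has exactly one boundary point for each end.

\end{document}
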